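\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{rema}[equation]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\ps}{\operatorname{ps}}
\newcommand{\Modp}{\mathrm{Mod}_p\mathrm{P}}

\begin{document}

\title[Closed Formulas for Steenrod Operations]{Closed Formulas for Steenrod Operations on the Schubert Classes of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The action of the Steenrod algebra on the Schubert classes of a Grassmannian lifts to an action of the Landweber-Novikov algebra on Schur functions, whose coefficients are indexed by skew diagrams. In the case of the Steenrod squares, Lenart determined how a coefficient changes when its diagram is translated, and conjectured a formula for diagrams with two connected components. We determine the dependence on the positions of all the components, for any number of components and for every Landweber-Novikov operation. The conjecture turns out to be false as stated; we correct it, and prove the corrected formula for any number of components. We then give a closed determinantal formula for the coefficients, and a tableau rule of Littlewood-Richardson type for the Steenrod operations at every prime $p$. As applications, we obtain a periodicity theorem, we find the maximal Schubert classes occurring in a total Steenrod power, and we show that deciding whether a given class occurs is $\Modp$-complete.
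\end{abstract}

\maketitle

\section{Introduction}

The Schubert cells of a complex Grassmannian all have even dimension, so the cellular chain complex says nothing about the way in which they are attached to one another. The {\em Steenrod operations} do: a non-zero coefficient of a Schubert class $\sigma_\mu$ in $\calp^k\sigma_\lambda$ detects an essential attaching map. These coefficients are also natural combinatorial quantities. They are the reductions mod $p$ of the coefficients in the Schur expansion of $s_\lambda(x_1+x_1^p,x_2+x_2^p,\ldots)$, and in top degree they reduce to Littlewood-Richardson coefficients.

Their combinatorial study was begun by Lenart \cite{len}. His main theorem concerns the prime $2$, and describes how the integral coefficient changes when the skew diagram $\mu/\lambda$ is translated as a whole. It reduces the computation to diagrams in a standard position, which are then handled by a recursion over chains of broken border strips. Lenart also conjectured a formula in which two connected components of $\mu/\lambda$ move independently, and suggested that there should be formulas for more components. Later, Duan and Zhao \cite{dz} expressed the mod $p$ coefficients for all flag manifolds in terms of Cartan numbers, by means of a recursively defined operator attached to a reduced word. Lenart's border strip formula was applied by Kuhn and Lloyd \cite{kl} to the Morava $K$-theory of real Grassmannians. We are not aware of any earlier work on the conjecture.

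In this paper we remove three limitations of Lenart's theorem: the restriction to the prime $2$, the restriction to translations of the whole diagram, and the recursion. The method is to treat all the operations at once, as the substitution of a power series in the variables of a bialternant.

In \S2, we set up the notation and recall Lenart's theorem. In \S3, we prove its extension to every Landweber-Novikov operation and to independent translations of any number of components (Theorem \ref{main}); the components interact only in pairs, through an explicit kernel. In \S4, we show that Lenart's conjecture fails for a diagram with five boxes, and we prove a corrected version for any number of components (Theorem \ref{squares}). In \S5, we give a closed formula for the integral coefficients (Theorem \ref{closed}) and a tableau rule for $\calp^k\sigma_\lambda$ at every prime (Theorem \ref{rule}). The rule says that, up to signs, the total Steenrod power of $s_\lambda$ is obtained from $s_\lambda^p$ by replacing each Schur polynomial with a factorial Schur polynomial. In \S6, we deduce periodicity and vanishing results. We also show that deciding whether $\sigma_\mu$ occurs in $\calp^k\sigma_\lambda$ is $\Modp$-complete when partitions are written in binary (Theorem \ref{hard}), so that no efficient necessary and sufficient criterion can be expected. Our formulas over $\bZ$ involve signs, and we do not claim that they are free of cancellation.

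\section{Background on Steenrod Operations and Schur Functions}

In this section we describe the coefficients to be studied. We refer to \cite{mac} for symmetric functions and to \cite[\S\S2--3]{len} for the topology. Numbered statements of \cite{len} are quoted from the arXiv version.

The box $\square$ in row $i$ and column $j$ has {\em content} $\ct(\square):=j-i$. We write $f^{\theta}$ for the number of standard tableaux of skew shape $\theta$, $\omega$ for the standard involution on symmetric functions, and $g^\perp$ for the adjoint of multiplication by $g$. The coefficient of $s_\nu$ in $s_\alpha s_\beta\cdots$ is denoted by $c^\nu_{\alpha,\beta,\ldots}$. Square brackets denote extraction of a coefficient. In $n$ variables we let $\delta:=(n-1,\ldots,1,0)$ and $\Delta:=\prod_{i<j}(x_i-x_j)$. Then $\Delta s_\lambda=\det(x_i^{\lambda_j+n-j})$ for $l(\lambda)\le n$, whence
\begin{equation}\label{coef}
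[s_\mu]\,g=[x^{\mu+\delta}]\,\Delta g
\end{equation}
for every symmetric power series $g$, provided that $l(\mu)\le n$.

The {\em Landweber-Novikov algebra} has a basis of operators $D_\alpha$ indexed by partitions; it was realized as an algebra of differential operators by Wood \cite{wood}. Its action on polynomials is determined by the rules $D_\emptyset=1$, $D_{(k)}x_i=x_i^{k+1}$, $D_\alpha x_i=0$ for $l(\alpha)>1$, and the Cartan formula $D_\alpha(gh)=\sum_{\beta\cup\gamma=\alpha}(D_\beta g)(D_\gamma h)$. Given a power series $b(t)=t+b_1t^2+b_2t^3+\cdots$ over a commutative ring, we let
\[T_b:=\sum_\alpha b_{\alpha_1}b_{\alpha_2}\cdots D_\alpha\,.\]
By the Cartan formula this is a ring homomorphism, so $T_b\,g=g(b(x_1),b(x_2),\ldots)$. We define
\[a_{\lambda\mu}(b):=[s_\mu]\,T_b\,s_\lambda\,,\qquad a^{(p)}_{\lambda\mu}:=a_{\lambda\mu}(t+t^p)\quad(p\ge2)\,.\]
If the $b_i$ are indeterminates, $a_{\lambda\mu}(b)$ records the coefficient of $s_\mu$ in every $D_\alpha s_\lambda$. The integers called $a_{\lambda\mu}$ in the main theorem of \cite{len} are the $a^{(2)}_{\lambda\mu}$.

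The Schubert class $\sigma_\lambda$ of the Grassmannian $Gr_n(\mathbb{C}^{n+m})$ is the image of $s_\lambda(x_1,\ldots,x_n)$, where the $x_i$ are Chern roots; it is $0$ unless $\lambda$ fits in an $n\times m$ rectangle. If $p$ is a prime, the total Steenrod power is the ring homomorphism which sends $x_i$ to $x_i+x_i^p$. Therefore
\begin{equation}\label{top}
\calp^k\sigma_\lambda=\sum_{|\mu|=|\lambda|+k(p-1)}a^{(p)}_{\lambda\mu}\,\sigma_\mu\pmod p\,,
\end{equation}
where $\calp^k$ stands for $Sq^{2k}$ if $p=2$. By evaluating on power sums, we see that
\begin{equation}\label{invol}
\omega\,T_{t+t^2}=T_{t-t^2}\,\omega\,,\qquad\text{whence}\qquad a^{(2)}_{\lambda'\mu'}=(-1)^{|\mu|-|\lambda|}\,a^{(2)}_{\lambda\mu}\,.
\end{equation}

We say that $\mu/\lambda$ is a {\em $c$-translate} of $\rho/\pi$ if it is obtained from $\rho/\pi$ by a translation of the plane which adds $c$ to all contents. Let $\ps^1_c$ be the ring homomorphism which sends every power sum to $c$.

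\begin{thm}[{\cite[Theorem 5.12]{len}}]\label{lenart}
Let $\mu/\lambda$ be a $c$-translate of $\rho/\pi$, where $\pi$ and $\rho$ have the smallest possible weights. Then
\[a^{(2)}_{\lambda\mu}=\ps^1_c\left((T_{t-t^2}\,s_{\pi'})^\perp\,s_{\rho'}\right).\]
\end{thm}

\section{The Dependence on the Connected Components}

In this section $b(t)$ is arbitrary. We attach to it the power series
\[E(x):=\frac{b(x)}{x}\,,\qquad K(x,y):=E(x)\,E(y)\,\frac{x-y}{b(x)-b(y)}\,.\]
The second one is well defined because $(b(x)-b(y))/(x-y)$ has constant term $1$. We have
\begin{equation}\label{norm}
E(0)=1\,,\qquad K(x,y)=K(y,x)\,,\qquad K(x,0)=1\,.
\end{equation}
Up to sign, $\log K$ is the classical generating series for the Grunsky coefficients of $1/b(1/z)$. For sets of variables $X,Y$, we let $E(X):=\prod_{x\in X}E(x)$ and $K(X,Y):=\prod_{x\in X,\,y\in Y}K(x,y)$.

Our starting point is the effect of $T_b$ on a bialternant. A similar factorization is used by Bachmann and Yu \cite{by} to show that $s_\mu$ occurs in $T_bs_\lambda$ only if $\lambda\subseteq\mu$.

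\begin{lem}\label{bialt}
Let $X=\{x_1,\ldots,x_n\}$, let $\lambda,\mu$ have at most $n$ parts, and let $c\in\bZ$. Then
\begin{equation}\label{ct}
\frac{\Delta\,E(X)^c\,T_bs_\lambda}{x^{\mu+\delta}}=\det\left(x_i^{(\lambda_j-j)-(\mu_i-i)}\,E(x_i)^{c+\lambda_j-j+1}\right)\prod_{i<j}K(x_i,x_j)\,.
\end{equation}
The constant term of this series is $[s_\mu]\,E(X)^c\,T_bs_\lambda$, and it is $0$ unless $\lambda\subseteq\mu$.
\end{lem}

\begin{proof}
By substituting $b(x_i)$ for $x_i$ in the bialternant formula, we obtain
\[(T_b\Delta)\,(T_bs_\lambda)=\det\left(x_i^{\lambda_j+n-j}E(x_i)^{\lambda_j+n-j}\right).\]
On the other hand, $(T_b\Delta)\prod_{i<j}K(x_i,x_j)=\Delta\,E(X)^{n-1}$ by the definition of $K$. These two identities give (\ref{ct}), and the constant term is identified by (\ref{coef}).

Let us expand the determinant. The term of the right-hand side of (\ref{ct}) which corresponds to a permutation $w$ is a power series multiplied by $\prod_ix_i^{e_i}$, where
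\begin{equation}\label{expo}
e_i:=(\lambda_{w(i)}-w(i))-(\mu_i-i)\,.
\end{equation}
Hence it has no constant term if some $e_i$ is positive. Assume that $\lambda_k>\mu_k$. For every $w$ there is $i\ge k$ with $w(i)\le k$, and then $e_i\ge\lambda_k-\mu_k>0$.
\end{proof}

Now let $\lambda\subseteq\mu$, and let $\theta_1,\ldots,\theta_r$ be the connected components of $\mu/\lambda$, where two boxes are adjacent if they share an edge. If $\theta_u$ occupies the rows $i_0+1,\ldots,i_0+m$ and its leftmost column is $j_0+1$, we let
\[\pi_{(u)}:=(\lambda_{i_0+i}-j_0)_{1\le i\le m}\,,\qquad\rho_{(u)}:=(\mu_{i_0+i}-j_0)_{1\le i\le m}\,,\qquad c_u:=j_0-i_0\,.\]
Thus $\theta_u$ is a $c_u$-translate of $\rho_{(u)}/\pi_{(u)}$. The partitions $\pi_{(u)},\rho_{(u)}$ describe the {\em shape} of $\theta_u$, and $c_u$ describes its {\em position}; these are the data used in \cite[\S5]{len}.

\begin{thm}\label{main}
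Let $X_1,\ldots,X_r$ be disjoint sets of variables. For every $b(t)$ and every $\lambda\subseteq\mu$, the coefficient $a_{\lambda\mu}(b)$ is the coefficient of $s_{\rho_{(1)}}(X_1)\cdots s_{\rho_{(r)}}(X_r)$ in
\begin{equation}\label{product}
\prod_{u=1}^rE(X_u)^{c_u}\,(T_bs_{\pi_{(u)}})(X_u)\;\prod_{1\le u<v\le r}K(X_u,X_v)\,.
\end{equation}
More generally, for every $c\in\bZ$, the coefficient $[s_\mu]\,E(X)^c\,T_bs_\lambda$ is given by the same rule with each $c_u$ replaced by $c+c_u$.
\end{thm}

\begin{proof}
By (\ref{norm}), the series (\ref{product}) is compatible with setting variables equal to $0$, so we may assume that $X_u$ has one variable for each row of $\theta_u$. We choose $n\ge l(\mu)$ and compute the constant term of (\ref{ct}).

Let us cut $\{1,\ldots,n\}$ after every $k<n$ for which $\lambda_k\ge\mu_{k+1}$. This inequality says that the rows $k$ and $k+1$ of $\mu/\lambda$ have no column in common. Hence the resulting intervals are the sets of rows of the components, together with a singleton for each empty row. If a permutation $w$ does not preserve all these intervals, there are a cut $k$ and an index $i>k$ with $w(i)\le k$. Then the exponent (\ref{expo}) satisfies
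\[e_i\ge(\lambda_k-k)-(\mu_{k+1}-k-1)>0\,,\]
so $w$ does not contribute. We may therefore replace the determinant in (\ref{ct}) by the product of its diagonal blocks.

The block of an empty row $i$ is a power of $E(x_i)$. The whole expression is thus a power series in $x_i$, and its constant term with respect to $x_i$ is obtained by setting $x_i=0$. By (\ref{norm}), this deletes the block, as well as all the factors $K$ which involve $x_i$.

Now consider a component $\theta_u$. We write $\pi=\pi_{(u)}$, $\rho=\rho_{(u)}$, $y_i=x_{i_0+i}$, and $X_u=\{y_1,\ldots,y_m\}$. The corresponding block is
\[\det\left(y_i^{(\pi_j-j)-(\rho_i-i)}\,E(y_i)^{c+c_u+\pi_j-j+1}\right)_{1\le i,j\le m}.\]
By (\ref{ct}) in $m$ variables, the product of this block and $\prod_{i<j}K(y_i,y_j)$ is
\[y^{-\rho-\delta}\,\Delta(X_u)\,E(X_u)^{c+c_u}\,(T_bs_\pi)(X_u)\,.\]
The factors $K$ which have not been used make up $\prod_{u<v}K(X_u,X_v)$, which is symmetric in each $X_u$. The theorem follows by applying (\ref{coef}) to each of the sets $X_u$.
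\end{proof}

\begin{cor}\label{transl}
If $\mu/\lambda$ is a $c$-translate of $\rho/\pi$, then $a_{\lambda\mu}(b)=[s_\rho]\,E(X)^c\,T_bs_\pi$.
\end{cor}

\begin{proof}
The components of the two diagrams have the same shapes, and their positions differ by $c$. Hence Theorem \ref{main} gives the same expression for both sides.
\end{proof}

Theorem \ref{lenart} is the case $b(t)=t+t^2$ of this corollary. Indeed, it suffices to apply $\omega$, to use (\ref{invol}), and to note that $\ps^1_c$ is the scalar product with $\prod_i(1-x_i)^{-c}=\omega\prod_i(1+x_i)^c$.

\begin{cor}\label{poly}
Let the shapes of the components be fixed.
\begin{enumerate}
\item If the $b_i$ are indeterminates, $a_{\lambda\mu}(b)$ is a polynomial in $c_1,\ldots,c_r$ of degree $|\theta_u|$ in $c_u$. The coefficient of $\prod_uc_u^{|\theta_u|}$ is $b_1^{|\mu|-|\lambda|}\prod_uf^{\theta_u}/|\theta_u|!$.
\item If $p$ is a prime and $(p-1)p^{e}>|\theta_u|$, then the residue of $a^{(p)}_{\lambda\mu}$ mod $p$ depends on $c_u$ only through its residue mod $p^{e}$.
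\end{enumerate}
\end{cor}

\begin{proof}
The series $T_bs_\pi$ is $s_\pi$ plus terms of higher degree. Hence only the terms of degree at most $|\theta_u|$ in $E(X_u)^{c_u}$ contribute to Theorem \ref{main}. The part of degree $d$ of $E(X)^c$ is a polynomial in $c$ with leading term $(c\,b_1s_1)^d/d!$, and $[s_\rho]\,s_1^{|\rho|-|\pi|}s_\pi=f^{\rho/\pi}$. This proves (1). For (2), we use the congruence $(1+x^{p-1})^{p^e}\equiv1+x^{(p-1)p^e}$.
\end{proof}

\begin{exa}\label{match}
Let $\mu/\lambda$ consist of $r$ boxes, no two in the same row or column, with contents $c_1,\ldots,c_r$. Modulo $x^2$ and $y^2$, we have $E(x)^c=1+cb_1x$ and $K(x,y)=1+(b_1^2-b_2)xy$. Therefore
\[a_{\lambda\mu}(b)=\sum_M\,(b_1^2-b_2)^{|M|}\prod_{u\text{ unmatched}}b_1c_u\,,\]
where $M$ ranges over all sets of disjoint pairs in $\{1,\ldots,r\}$. In particular, $a^{(2)}_{\lambda\mu}$ is $c_1c_2+1$ for $r=2$, as found in \cite{len}, and $c_1c_2c_3+c_1+c_2+c_3$ for $r=3$.
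\end{exa}

\section{Steenrod Squares and Lenart's Conjecture}

In this section $b(t)=t+t^2$. For each component of $\mu/\lambda$, we define integers $\alpha_{u,\nu}$ by
\begin{equation}\label{alpha}
(T_{t+t^2}\,s_{\pi_{(u)}})^\perp\,s_{\rho_{(u)}}=\sum_\nu\alpha_{u,\nu}\,s_\nu\,.
\end{equation}
By (\ref{invol}), they are the integers so denoted in \cite{len}. They depend only on the shape of $\theta_u$, and they vanish for $|\nu|>|\theta_u|$. Lenart \cite[Conjecture 5.23]{len} conjectured that if $r=2$, then
\begin{equation}\label{conj}
a^{(2)}_{\lambda\mu}\overset{?}{=}\sum_{\nu,\xi}\alpha_{1,\nu}\,\alpha_{2,\xi}\sum_{\eta\subseteq\nu\cap\xi}\ \prod_{\square\in\nu/\eta}\frac{c_1-\ct(\square)}{h(\square)}\prod_{\square\in\xi/\eta}\frac{c_2-\ct(\square)}{h(\square)}\,,
\end{equation}
where $h(\square)$ is the hooklength.

\begin{prop}\label{false}
Formula (\ref{conj}) fails for $\lambda=(2,2)$ and $\mu=(4,4,1)$.
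\end{prop}

\begin{proof}
We have $a^{(2)}_{\lambda\mu}=0$, since $T_{t+t^2}s_\lambda$ has degree $8$ and $|\mu|=9$. The components have $\pi_{(1)}=\pi_{(2)}=\emptyset$, $\rho_{(1)}=(2,2)$, $\rho_{(2)}=(1)$, $c_1=2$, and $c_2=-2$. Hence only $\nu=(2,2)$ and $\xi=(1)$ occur in (\ref{conj}). The terms $\eta=\emptyset$ and $\eta=(1)$ add up to
\[\frac{2\cdot1\cdot3\cdot2}{3\cdot2\cdot2\cdot1}\cdot(-2)+\frac{1\cdot3\cdot2}{2\cdot2\cdot1}=-\frac12\,.\qedhere\]
\end{proof}

The only defect of (\ref{conj}) is that the hooklength formula does not hold for skew shapes. The correct factor is
\[B(\nu/\eta;c):=\frac{f^{\nu/\eta}}{|\nu/\eta|!}\prod_{\square\in\nu/\eta}(c-\ct(\square))\,,\]
which we take to be $0$ unless $\eta\subseteq\nu$. We write $\widetilde x:=x/(1+x)$ and $\widetilde X:=\{\widetilde x:x\in X\}$. The next lemma is a form of a well-known evaluation of binomial determinants, which goes back to Lascoux \cite{las} (see also \cite[I.3, Example 10]{mac}).

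\begin{lem}\label{binom}
For every $c\in\bZ$, we have $[s_\nu]\,s_\eta(\widetilde X)\prod_{x\in X}(1+x)^c=B(\nu/\eta;c)$.
\end{lem}

\begin{proof}
We apply Lemma \ref{bialt} to the series $t/(1+t)$, for which $E(x)=(1+x)^{-1}$ and $K=1$. It shows that the coefficient is $0$ unless $\eta\subseteq\nu$, and that it equals
\[\det\left(\binom{c-l_j-1}{m_i-l_j}\right)_{1\le i,j\le n},\qquad m_i:=\nu_i-i\,,\quad l_j:=\eta_j-j\,.\]
We may now regard $c$ as an indeterminate. If $G(m):=\prod_{-n<k\le m}(c-k)$, the entry $(i,j)$ is $G(m_i)/\big(G(l_j)\,(m_i-l_j)!\big)$, where $1/k!=0$ for $k<0$. We have $\prod_iG(m_i)/G(l_i)=\prod_{\square\in\nu/\eta}(c-\ct(\square))$. Finally, $\det\big(1/(m_i-l_j)!\big)=f^{\nu/\eta}/|\nu/\eta|!$ by Aitken's formula \cite[Corollary 7.16.3]{ec}.
\end{proof}

Given partitions $\eta_{(1)},\ldots,\eta_{(r)}$, we define the non-negative integer
\[N(\eta_{(1)},\ldots,\eta_{(r)}):=\sum_\kappa\ \prod_{u=1}^r\,[s_{\eta_{(u)}}]\prod_{v\ne u}s_{\kappa_{uv}}\,,\]
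where $\kappa$ ranges over all assignments of a partition $\kappa_{uv}=\kappa_{vu}$ to each edge of the complete graph on $\{1,\ldots,r\}$. For $r=2$ this is a Kronecker delta, and for $r=3$ it is a Newell-Littlewood number.

\begin{thm}\label{squares}
For any number $r$ of components, we have
\[a^{(2)}_{\lambda\mu}=\sum N(\eta_{(1)},\ldots,\eta_{(r)})\prod_{u=1}^r\alpha_{u,\nu_{(u)}}\,B(\nu_{(u)}/\eta_{(u)};c_u)\,,\]
where the sum is over all partitions $\eta_{(u)}\subseteq\nu_{(u)}$, $1\le u\le r$. In particular, for $r=2$,
\begin{equation}\label{correct}
a^{(2)}_{\lambda\mu}=\sum_{\nu,\xi}\alpha_{1,\nu}\,\alpha_{2,\xi}\sum_{\eta\subseteq\nu\cap\xi}B(\nu/\eta;c_1)\,B(\xi/\eta;c_2)\,.
\end{equation}
\end{thm}

\begin{proof}
We have $E(x)=1+x$ and
\[K(x,y)=\frac{(1+x)(1+y)}{1+x+y}=\frac1{1-\widetilde x\,\widetilde y}\,.\]
Hence $K(X,Y)=\sum_\kappa s_\kappa(\widetilde X)\,s_\kappa(\widetilde Y)$ by the Cauchy identity, and so
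\[\prod_{u<v}K(X_u,X_v)=\sum N(\eta_{(1)},\ldots,\eta_{(r)})\prod_us_{\eta_{(u)}}(\widetilde X_u)\,.\]
We substitute this in Theorem \ref{main}. Each term is now a product over $u$. By (\ref{alpha}) and Lemma \ref{binom}, its $u$-th factor contributes
\[[s_{\rho_{(u)}}]\,(T_bs_{\pi_{(u)}})\,E(X)^{c_u}\,s_{\eta_{(u)}}(\widetilde X)=\sum_\nu\alpha_{u,\nu}\,B(\nu/\eta_{(u)};c_u)\,.\qedhere\]
\end{proof}

\begin{rema}
The equality $f^{\nu/\eta}/|\nu/\eta|!=\prod_{\square\in\nu/\eta}1/h(\square)$ holds if $\eta=\emptyset$ or $\nu$ is a hook. Therefore (\ref{conj}) is true whenever both components have at most three boxes, and the counterexample in Proposition \ref{false} has the smallest possible number of boxes. In that example, (\ref{correct}) replaces the factor $1/4$ by $f^{(2,2)/(1)}/3!=1/3$, and gives $-2+2=0$.
\end{rema}

\section{A Littlewood-Richardson Type Rule for Steenrod Operations}

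The formulas above still involve the expansions of $T_bs_\pi$, which are computed recursively in \cite[Corollary 5.6]{len}. In this section we find them in closed form, starting from the top degree. For $d\ge1$, let us write
\[s_\lambda(x_1^d,x_2^d,\ldots)=\sum_{|\nu|=d|\lambda|}\chi^d_{\lambda\nu}\,s_\nu\,.\]
A theorem of Littlewood \cite{lit} (see also \cite{alb}) states that
\begin{equation}\label{little}
\chi^d_{\lambda\nu}=\begin{cases}\varepsilon_d(\nu)\,c^\lambda_{\nu^{(0)},\ldots,\nu^{(d-1)}}&\text{if $\nu$ has empty $d$-core,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Here $(\nu^{(0)},\ldots,\nu^{(d-1)})$ is the $d$-quotient of $\nu$, and $\varepsilon_d(\nu)$ is $-1$ raised to the sum of the heights of the border strips of length $d$ removed in reducing $\nu$ to the empty diagram. If $p$ is a prime, then $s_\lambda(x_1^p,x_2^p,\ldots)\equiv s_\lambda^p$, so
\begin{equation}\label{frob}
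\chi^p_{\lambda\nu}\equiv c^\nu_{\lambda,\ldots,\lambda}\pmod p\qquad(\text{$p$ copies of $\lambda$}).
\end{equation}

Let $\phi_0,\phi_1,\ldots$ be monic polynomials over a commutative ring, with $\deg\phi_m=m$. For $l(\nu)\le n$, we let $s^\phi_\nu:=\det(\phi_{\nu_i+n-i}(x_j))/\Delta$. When each $\phi_m$ divides the next one, these are the {\em factorial Schur polynomials} \cite{bl,var}. By (\ref{coef}), we have
\begin{equation}\label{expand}
[s_\mu]\,s^\phi_\nu=\det\left([t^{\mu_j+n-j}]\,\phi_{\nu_i+n-i}(t)\right)_{1\le i,j\le n}.
\end{equation}
This is $0$ unless $\mu\subseteq\nu$, because if $\mu_k>\nu_k$, then all the entries with $i\ge k\ge j$ vanish.

\begin{prop}\label{inter}
Let $g(t)$ be a monic polynomial of degree $d\ge1$, and assume that $\phi_{m+d}=g\,\phi_m$ for all $m\ge0$. Then
\[s_\lambda(g(x_1),\ldots,g(x_n))=\sum_{l(\nu)\le n}\chi^d_{\lambda\nu}\,s^\phi_\nu\,.\]
\end{prop}

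\begin{proof}
Let $\Phi$ be the linear map on polynomials which sends $\prod_ix_i^{m_i}$ to $\prod_i\phi_{m_i}(x_i)$. The hypothesis gives $\Phi(x_i^d\,f)=g(x_i)\,\Phi(f)$ for every polynomial $f$. We have $\Phi(\Delta s_\nu)=\Delta s^\phi_\nu$. We also have $\Phi(\Delta)=\Delta$, by row operations on $\det(\phi_{n-i}(x_j))$. It remains to apply $\Phi$ to the identity $s_\lambda(x_1^d,\ldots,x_n^d)\,\Delta=\sum_\nu\chi^d_{\lambda\nu}\,\Delta s_\nu$.
\end{proof}

Such a sequence always exists, for instance $\phi_{qd+e}=t^eg(t)^q$ with $0\le e<d$. By taking $g(t)=t+b_1t^2+\cdots+b_{d-2}t^{d-1}+t^d$, we obtain the Schur expansion of $D_\alpha s_\lambda$ for all $\alpha$ with parts less than $d$; the multiplicity of the part $d-1$ is determined by the degree. Let us make the result explicit for the lifts of the Steenrod operations. Below, $\binom zk=z(z-1)\cdots(z-k+1)/k!$ if $k$ is a non-negative integer, and $\binom zk=0$ otherwise.

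\begin{thm}\label{closed}
Let $p\ge2$ be an integer, let $\mu/\lambda$ be a $c$-translate of $\rho/\pi$, and let $n\ge l(\rho)$. Then
\[a^{(p)}_{\lambda\mu}=\sum_\nu\varepsilon_p(\nu)\,c^\pi_{\nu^{(0)},\ldots,\nu^{(p-1)}}\,\det\left(\binom{c+q_i}{q_i-\frac{(\nu_i-i)-(\rho_j-j)}{p-1}}\right)_{1\le i,j\le n},\]
where $\nu$ ranges over the partitions of $p|\pi|$ with at most $n$ parts and empty $p$-core, and $q_i:=\lfloor(\nu_i+n-i)/p\rfloor$.
\end{thm}

\begin{proof}
We take $g(t)=b(t)=t+t^p$ and
\[\phi_m(t):=t^{m-(p-1)q}\,(1+t^{p-1})^q\,,\qquad q=\lfloor m/p\rfloor\,.\]
By Corollary \ref{transl} and Proposition \ref{inter}, we have $a^{(p)}_{\lambda\mu}=\sum_\nu\chi^p_{\pi\nu}\,[s_\rho]\,E(X)^cs^\phi_\nu$, where $E(t)=1+t^{p-1}$. By (\ref{coef}), the last coefficient is the determinant with entries
\[[t^{\rho_j+n-j}]\ t^{\nu_i+n-i-(p-1)q_i}\,(1+t^{p-1})^{c+q_i}\,,\]
and these are the stated binomial coefficients. We conclude by (\ref{little}).
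\end{proof}

One may always take $(\pi,\rho,c)=(\lambda,\mu,0)$, but the sum is shortest when $\pi$ is small. The theorem also makes explicit the integers $\alpha_{u,\nu}=\sum_\kappa a^{(2)}_{\pi_{(u)}\kappa}\,c^{\rho_{(u)}}_{\kappa,\nu}$ in Theorem \ref{squares}.

Modulo a prime there is a better choice of the $\phi_m$, which turns the determinants into sums over tableaux. An {\em $n$-bounded tableau} of shape $\nu/\mu$ is a filling $F$ of the boxes with integers, which is strictly increasing along rows and weakly increasing down columns, and which satisfies $0<F(\square)<n+\ct(\square)$ for every box. Its {\em weight} is the product of its entries.

\begin{thm}\label{rule}
Let $p$ be a prime, let $|\mu|=|\lambda|+k(p-1)$, and let $n\ge l(\mu)$. The coefficient of $\sigma_\mu$ in $\calp^k\sigma_\lambda$ is
\[a^{(p)}_{\lambda\mu}\equiv(-1)^{|\lambda|-k}\sum_{\nu\supseteq\mu,\ l(\nu)\le n}c^\nu_{\lambda,\ldots,\lambda}\ \sum_F\operatorname{wt}(F)\pmod p\,,\]
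where $\lambda$ is repeated $p$ times, and $F$ ranges over the $n$-bounded tableaux of shape $\nu/\mu$.

In particular, $\sigma_\mu$ occurs in $Sq^{2k}\sigma_\lambda$ if and only if there is an odd number of triples $(\nu,L,F)$, where $l(\nu)\le n$, $L$ is a Littlewood-Richardson tableau of shape $\nu/\lambda$ and type $\lambda$, and $F$ is an $n$-bounded tableau of shape $\nu/\mu$ with odd entries.
\end{thm}

\begin{proof}
We work over $\bF_p$, with $g(t)=t^p-t$ and $\phi_m(t)=t(t+1)\cdots(t+m-1)$. The product of any $p$ consecutive factors $t+i$ is $g(t)$, so Proposition \ref{inter} applies. Together with (\ref{frob}), it gives
\begin{equation}\label{artin}
s_\lambda(x_1^p-x_1,\ldots,x_n^p-x_n)=\sum_{l(\nu)\le n}c^\nu_{\lambda,\ldots,\lambda}\,s^\phi_\nu\,.
\end{equation}
Since $s_\lambda$ is homogeneous, the coefficient of $s_\mu$ in the left-hand side is $(-1)^{|\lambda|-k}a^{(p)}_{\lambda\mu}$. It remains to show that the determinant (\ref{expand}) equals $\sum_F\operatorname{wt}(F)$ for $\mu\subseteq\nu$. This is a standard lattice path argument \cite{gv}.

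Consider the graph with vertices $(h,z)\in\bZ^2$, $0\le h\le z$. For $h\ge1$, there is a level step $(h,z)\to(h-1,z)$ of weight $1$, and a down step $(h,z)\to(h-1,z-1)$ of weight $h-1$. The total weight of the paths from $(m,m)$ to $(0,z)$ is $[t^z]\,\phi_m$. We take as sources the points $(m,m)$ with $m=\nu_i+n-i$, and as sinks the points $(0,\mu_i+n-i)$. In a family of disjoint paths, the $i$-th path lies strictly above the next one, so it joins the $i$-th source to the $i$-th sink. By the Lindstr\"om-Gessel-Viennot lemma, (\ref{expand}) is the total weight of these families.

Given any paths from the $i$-th source to the $i$-th sink, $1\le i\le n$, let $F(i,j)$ be the weight, as an integer, of the down step by which the $i$-th path leaves the height $n+j-i$. This is a bijection onto the fillings of $\nu/\mu$ with strictly increasing rows and $0\le F(\square)<n+\ct(\square)$. The $i$-th path fails to stay strictly above the next one if and only if, for some $h$ and $z$, it is at height at most $z$ while the next one is at height at least $z$. Let us write $z=n+j-i-1$. This can only happen if $\mu_i<j\le\nu_{i+1}$, that is, if both $(i,j)$ and $(i+1,j)$ lie in $\nu/\mu$. In that case, the two conditions read $h\le F(i,j)$ and $h>F(i+1,j)$. Hence the paths are disjoint if and only if the columns of $F$ are weakly increasing. The fillings which contain a $0$ have weight $0$, and the others are the $n$-bounded tableaux.
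\end{proof}

\begin{exa}
Let $p=3$, $\lambda=(1,1)$, $k=1$, and $n=2$. Only $\nu=(3,3)$ occurs. For $\mu=(3,1)$ there is one tableau, with entries $1,2$. For $\mu=(2,2)$ there are three tableaux, of weights $1,2,4$. Hence $\calp^1\sigma_{(1,1)}=-2\sigma_{(3,1)}-7\sigma_{(2,2)}=\sigma_{(3,1)}-\sigma_{(2,2)}$ in $Gr_2(\mathbb{C}^5)$, in agreement with \cite[\S6]{len}.

Now let $p=2$, $\lambda=(3,1)$, $\mu=(4,2,1)$, and $n=3$. The relevant shapes $\nu$ are $(5,2,1)$, $(4,3,1)$, $(4,2,2)$, for which $c^\nu_{\lambda,\lambda}$ is $2,2,1$. The last one carries a single tableau, with entry $1$, so $\sigma_\mu$ occurs in $Sq^6\sigma_\lambda$. Indeed, Example \ref{match} with contents $3,0,-2$ gives $a^{(2)}_{\lambda\mu}=1$.
\end{exa}

\section{Applications to the Geometry of Grassmannians}

Let $\varOmega_\mu$ be the Schubert variety which is the union of the cells indexed by the diagrams $\kappa\subseteq\mu$. For $\lambda\subset\mu$, let $Y_{\lambda\mu}$ be obtained from $\varOmega_\mu$ by collapsing the cells with $\kappa\not\supseteq\lambda$. Its reduced cohomology has the basis $\sigma_\kappa$, $\lambda\subseteq\kappa\subseteq\mu$, on which the Steenrod operations act by (\ref{top}). If $a^{(p)}_{\lambda\mu}\not\equiv0\pmod p$, then the attaching map of the top cell of $Y_{\lambda\mu}$ is stably essential. Our first application is a periodicity theorem for these spaces.

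\begin{cor}
Let $p$ be a prime, and let $(p-1)p^e>|\theta_u|$ for all $u$. Up to a shift of degrees, the module $\widetilde H^*(Y_{\lambda\mu};\bF_p)$ over the Steenrod algebra depends only on the shapes of the components of $\mu/\lambda$ and on the residues of their positions $c_u$ mod $p^e$.
\end{cor}

\begin{proof}
A diagram $\kappa$ between $\lambda$ and $\mu$ amounts to a choice of an order ideal in each $\theta_u$. This identifies the bases of two modules with the same data. If $\lambda\subseteq\kappa\subseteq\xi\subseteq\mu$, then every component of $\xi/\kappa$ lies in some $\theta_u$, so its position changes by a multiple of $p^e$. By Corollary \ref{poly} (2), the operations $\calp^k$ have the same matrices. The Bockstein acts trivially.
\end{proof}

\begin{exa}
Let $\mu/\lambda$ consist of $r$ boxes, no two in the same row or column. The number of perfect matchings of a set of even size is odd. Hence, by Example \ref{match}, $a^{(2)}_{\lambda\mu}$ has the parity of the number of sets $U$ of boxes of odd content with $|U|\equiv r\pmod2$. It follows that $\sigma_\mu$ occurs in $Sq^{2r}\sigma_\lambda$ if and only if either exactly one box has odd content, or none has and $r$ is even.
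\end{exa}

Next, we determine how far up the cell structure the total Steenrod power of $\sigma_\lambda$ reaches.

\begin{cor}\label{support}
For every $p\ge2$, the maximal diagrams $\mu$ (under inclusion) with $a^{(p)}_{\lambda\mu}\ne0$ are exactly those with $\chi^p_{\lambda\mu}\ne0$. If $p$ is a prime, the maximal diagrams with $a^{(p)}_{\lambda\mu}\not\equiv0\pmod p$ are exactly those with $c^\mu_{\lambda,\ldots,\lambda}\not\equiv0\pmod p$.
\end{cor}

\begin{proof}
The part of top degree of $T_{t+t^p}s_\lambda$ is $\sum_\nu\chi^p_{\lambda\nu}s_\nu$. By Proposition \ref{inter} and (\ref{expand}), every diagram which occurs in $T_{t+t^p}s_\lambda$ is contained in one which occurs in top degree. This argument is valid over both $\bZ$ and $\bF_p$.
\end{proof}

This sharpens the vanishing criterion in \cite[Corollary 5.21]{len}, which amounts to the inequalities below with $\pi_1+\cdots+\pi_k$ replaced by $|\pi|$.

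\begin{cor}
Let $\mu/\lambda$ be a $c$-translate of $\rho/\pi$, and let $\tau_1\ge\tau_2\ge\cdots$ be the lengths of its rows. If $a^{(2)}_{\lambda\mu}\ne0$ and $c\ge0$, then
\[\tau_1+\cdots+\tau_k\le\pi_1+\cdots+\pi_k+kc\qquad\text{for all }k\,.\]
For $c\le0$, the same holds for the lengths of the columns, with $\pi'$ and $-c$ in place of $\pi$ and $c$.
\end{cor}

\begin{proof}
Let $c\ge0$. By Corollary \ref{transl}, we may assume that $\lambda=\pi+(c^n)$ and $\mu=\rho+(c^n)$, where $n=l(\rho)$. By Corollary \ref{support}, there is $\nu\supseteq\mu$ with $\chi^2_{\lambda\nu}\ne0$. Since $\chi^2_{\lambda\nu}$ and $c^\nu_{\lambda,\lambda}$ are the difference and the sum of the multiplicities of $s_\nu$ in the plethysms $h_2\circ s_\lambda$ and $e_2\circ s_\lambda$, we have $c^\nu_{\lambda,\lambda}\ne0$. Thus $s_\lambda$ occurs in $s_{\nu/\lambda}$, and hence in $\prod_ih_{\nu_i-\lambda_i}$. It follows that $\lambda$ dominates the partition formed by the row lengths of $\nu/\lambda$, and these are at least the row lengths of $\mu/\lambda$. The case $c\le0$ follows from (\ref{invol}).
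\end{proof}

One would like to have a simple criterion which is both necessary and sufficient for $\sigma_\mu$ to occur in $\calp^k\sigma_\lambda$. We conclude by showing that this is too much to ask for. Recall that a decision problem is in $\Modp$ if it asks whether the number of accepting paths of a nondeterministic polynomial time machine is not divisible by $p$; for $p=2$, this is the class $\oplus\mathrm{P}$. The passage from Kostka numbers to Littlewood-Richardson coefficients in the following proof is the one used by Narayanan \cite{nar} to show that both are $\#\mathrm{P}$-complete.

\begin{thm}\label{hard}
Fix a prime $p$. Given $\lambda$ and $\mu$ by their parts written in binary, the problem of deciding whether $a^{(p)}_{\lambda\mu}\not\equiv0\pmod p$ is $\Modp$-complete under polynomial time many-one reductions.
\end{thm}

\begin{proof}
We first show that the problem is in $\Modp$. We may assume that $\lambda\subseteq\mu$. We use Theorem \ref{closed} with $(\pi,\rho,c)=(\lambda,\mu,0)$ and $n=l(\mu)$, in which we replace $\chi^p_{\lambda\nu}$ by $c^\nu_{\lambda,\ldots,\lambda}$ according to (\ref{frob}). The machine guesses $\nu$ and one of the chains of $p-1$ Littlewood-Richardson tableaux counted by $c^\nu_{\lambda,\ldots,\lambda}$. A tableau is recorded by the number of entries $j$ in each row $i$, so it can be checked in polynomial time. The machine then computes the residue in $\{0,\ldots,p-1\}$ of the determinant, by Lucas' theorem and Gaussian elimination, and branches into that many accepting paths.

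The Cook-Levin reduction preserves the number of solutions \cite{ab}. Hence it is $\Modp$-hard to decide whether the number $A$ of satisfying inputs of a circuit of NAND gates is not divisible by $p$. We introduce a variable with values in $\{0,1\}$ for each input and each gate. The relation $z=\mathrm{NAND}(x,y)$ holds if and only if $x+y+2z+z'=3$ for some $z'\in\{0,1\}$, which is then unique. We impose this equation for each gate, with a new variable $z'$, as well as the equation saying that the output is $1$. For each of the $m$ variables $z$ introduced so far, we add a variable $\bar z$ and the equation $z+\bar z=1$. Every left-hand side is at most $5$, so we can combine the equations, as digits in base $6$, into a single one with positive coefficients $w_1,\ldots,w_{2m}$ and right-hand side $W$. It has $A$ solutions, and in each of them exactly $m$ variables are equal to $1$. Therefore
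\[[q^W]\prod_{i=1}^{2m}(1-q^{w_i})=(-1)^mA\,.\]

Let $P$ be the smallest power of $p$ with $P\ge2m+2$. We set $w_{2m+1}=\cdots=w_P:=W+1$ and $w_{P+1}:=P$. Let
\[\lambda_i:=\sum_{j=i}^{P+1}(w_j-1)\,,\qquad\zeta:=(\lambda_2,\ldots,\lambda_{P+1})\,,\qquad\eta:=(\lambda_1-W,W)\,.\]
Note that $\lambda_1\ge2W$, so $\eta$ is a partition. No two rows of $\lambda/\zeta$ share a column, whence $s_{\lambda/\zeta}=\prod_ih_{w_i-1}$. By (\ref{coef}) in two variables, and the congruence $(1-q)^P\equiv1-q^P$, we have
\[c^\lambda_{\zeta,\eta}=[q^W]\,(1-q)\prod_{i=1}^{P+1}\frac{1-q^{w_i}}{1-q}\equiv[q^W]\prod_{i=1}^{P}(1-q^{w_i})=(-1)^mA\pmod p\,.\]
Finally, let $\mu$ be the partition with empty $p$-core and $p$-quotient $(\zeta,\eta,\emptyset,\ldots,\emptyset)$. It can be computed in polynomial time, since $\mu+\delta$ consists of the numbers $p(\mu^{(e)}_i+P+1-i)+e$ for $1\le i\le P+1$ and $0\le e<p$. We have $|\mu|=p|\lambda|$, so (\ref{little}) gives $a^{(p)}_{\lambda\mu}=\chi^p_{\lambda\mu}=\pm c^\lambda_{\zeta,\eta}\equiv\pm A\pmod p$.
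\end{proof}

By the theorem of Valiant and Vazirani \cite{vv}, a polynomial time test for the occurrence of $\sigma_\mu$ in $\calp^k\sigma_\lambda$ would therefore imply that $\mathrm{NP}=\mathrm{RP}$. In particular, unless these classes coincide, the sum in Theorem \ref{closed} cannot be replaced in general by a single determinant of binomial coefficients which can be written down in polynomial time. We make no claim about the complexity of the problem when the partitions are written in unary.

\end{document}
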